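# A short proof of the local limit theorem for a random walk in an intermittent dynamical environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leppänen proved a non-Gaussian local limit theorem for the walk generated by a chain of piecewise linear intermittent maps. We give a short, self-contained proof under weaker hypotheses. It consists of one Fourier integral, one application of the mean value theorem, Chebyshev's inequalities and a truncation of the variance. No local or central limit theorem is quoted. We also show that the weighted sum of Gaussians in the theorem can be replaced by a single modulated Gaussian, and we weaken the hypotheses of the quenched version.

## 1. Introduction

### 1.1 The model

An *environment* assigns to each integer $x\ge0$ a sequence $1=\omega^x_0>\omega^x_1>\cdots$ tending to $0$. Put $p_x(k)=\omega^x_{k-1}-\omega^x_k>0$ for $k\ge1$.

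The walk $(X_n)$ of [Le] starts at $0$. On arriving at $x$, it chooses a sojourn time $\tau_x$ with law $p_x$, independently of the past. It moves to $x+1$ after $\tau_x$ steps. Thus the $\tau_x$ are independent and $P(\tau_x>k)=\omega_k^x$. With $T_x=\sum_{w<x}\tau_w$, we have $X_n=x$ exactly when $T_x\le n<T_{x+1}$. Hence

$$
P(X_n=x)=\sum_{\ell=0}^nP(T_x=\ell)\,\omega^x_{n-\ell}. \tag{1}
$$

This walk is the integer part of the orbit of a uniform point of $[0,1)$ under the dynamical system of [Le]. Indeed, in that system the interval $x+[\omega^x_k,\omega^x_{k-1})$ first leaves the cell $[x,x+1)$ at step $k$, when it is mapped affinely onto the next cell. So each entry point is uniform and independent of the earlier sojourn times.

Write

$$
m_x=E\tau_x=\sum_{k\ge0}\omega_k^x\ge1,\qquad s_x^2=\operatorname{Var}\tau_x,\qquad \mu_x=\sum_{w<x}m_w,\qquad \sigma_x^2=\sum_{w<x}s_w^2,
$$

and $M_n=\min\{x:\mu_x\ge n\}$. Given positive constants $\mu$ and $\sigma^2$, define

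$$
g(z,v)=(2\pi v)^{-1/2}e^{-z^2/(2v)},\qquad h_n(x)=g\bigl(x-M_n,\ n\sigma^2/\mu^3\bigr).
$$

### 1.2 The theorem

Let $\beta(x)$ be a real function with $\beta_*=\inf_x\beta(x)>2$. Set

$$
A_x=1\vee\sup_{k\ge1}k^{\beta(x)}\omega^x_k,\qquad A'_x=1\vee\sup_{k\ge1}k^{\beta(x)+1}p_x(k),\qquad K_x=\sup_{k\ge3}\frac{p_x(k)}{p_x(2)}+\frac{p_x(2)}{p_x(1)}.
$$

Let $B_x=A'_x$ if $\beta_*\le3$, and $B_x=A_x$ otherwise. Let $[x]_\ell$ be the set of nonnegative integers in $[x,x+\ell-1]$ if $\ell\ge0$, and in $[x+\ell-1,x]$ if $\ell<0$.

**Theorem 1** (Leppänen [Le, Theorem 2.5]). *Let $0\le\eta<\min\{1/2,(\beta_*-2)/2\}$, $\varepsilon>0$, $\mu>1$ and $\sigma^2>0$. Assume:*

- **(B1)** *$\mu_x/x-\mu$ and $\sigma_x^2/x-\sigma^2$ are both $o(x^{-\eta}(\log x)^{-1/2})$;*
- **(B2)** *$A_x=O(x^\eta)$ and $\sum_{w<x}B_w^{3+\varepsilon}=O(x)$;*
- **(B3)** *$\max_{|\ell|\le u\sqrt{x\log x}}\bigl|\sum_{w\in[x]_\ell}(m_w-\mu)\bigr|=o(x^{1/2-\eta})$ for every $u>0$;*
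- **(B4)** *$\sum_{w<x}K_w=O(x)$.*

*Then, as $n\to\infty$, uniformly in $x\ge0$,*

$$
P(X_n=x)=\mu^{-1}\sum_{\ell=1}^nh_\ell(x)\,\omega^x_{n-\ell}+o(n^{-1/2}). \tag{2}
$$

### 1.3 Previous work

Leskelä and Stenlund [LS] treated geometric sojourn times. Starting from a local limit theorem of Petrov for $T_x$, they proved

$$
P(X_n=x)=\frac{m_x}{\mu}\,h_n(x)+o(n^{-1/2})\quad\text{uniformly in }x. \tag{3}
$$

Dolgopyat and Goldsheid [DG] proved a related theorem for ballistic nearest-neighbour walks in i.i.d. environments.

To my knowledge, the only earlier proof of Theorem 1 is Leppänen's, which follows the plan of [LS]. It quotes a quantitative local limit theorem from [KLN] and estimates its four error terms. One of these needs a long argument with Hölder's inequality, with separate cases $\beta_*\le3$ and $\beta_*>3$. Three further lemmas lead from the hitting times to $h_n$ through an intermediate Gaussian. Each splits the range of $x$ in its own way, and two use logarithmic windows with a large parameter.

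### 1.4 What is new

We prove the following stronger statement. Put $\rho_w=p_w(1)p_w(2)$.

**Theorem 2.** *Let $0\le2\eta<\delta\le1$, $\mu\ge1$ and $\sigma^2>0$. Assume that, for some constants $c,C>0$:*

- **(H1)** *$\sum_{w<x}E\tau_w^{2+\delta}\le Cx$ for all $x\ge1$;*
- **(H2)** *$\sum_{w<x}\rho_w\ge cx$ for all $x\ge1$;*
- **(H3)** *$\mu_x=\mu x+o(x^{1-\eta})$ and $\sigma_x^2=\sigma^2x+o(x^{1-\eta})$;*
- **(H4)** *$\max_{0\le j\le\sqrt x}|\mu_{x+j}-\mu_x-\mu j|=o(x^{1/2-\eta})$.*

*Then, for $x\ge0$ and $n\ge1$, as $r=x+n\to\infty$,*

$$
P(X_n=x)=\mu^{-1}\sum_{\ell=1}^nh_\ell(x)\,\omega^x_{n-\ell}+m_x\cdot o(r^{-1/2-\eta}).
$$

The route through hitting times is due to [LS]. The Fourier argument in Lemma 3 uses the classical devices of symmetrization and telescoping (see [Pe, Chapter VII] and [Du, Chapter 3]). It replaces the appeal to [KLN]. The new simplifications are these.

1. **Time is exchanged for space in one step.** The drift of the environment over a distance $d$ is bounded linearly in $\sqrt r+d$. The derivatives of the Gaussian decay at least like $1/(\sqrt r+d)$. These factors cancel, so no intermediate Gaussian or logarithmic window is needed.
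2. **The convolution in (1) is handled by monotonicity.** No tail estimate is needed at this step, and the loss is a factor $m_x$ rather than $A_x$.
3. **Aperiodicity follows from one pointwise inequality.** Inequality (8) replaces the Hölder argument and its case distinction.

In particular, Theorem 1 remains true with no logarithm in (B1), with $A_w$ in place of $B_w^{3+\varepsilon}$ in (B2), and with only $0\le\ell\le\sqrt x$ in (B3).

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives two supplements: formula (3) holds in the setting of Theorem 1, and the quenched theorem [Le, Theorem 2.9] holds under weaker assumptions.

**Conventions.** The positive constants $c,C$ may change from line to line. They depend only on the environment and the fixed parameters. We write $a\asymp b$ for $cb\le a\le Cb$. Estimates as $r\to\infty$ are uniform over all $x\ge0$, $n\ge1$ with $x+n=r$.

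## 2. Proof of Theorem 2

### 2.1 Hitting times

**Lemma 3.** *For all $x\ge1$ and $n\in\mathbb Z$,*

$$
\bigl|P(T_x=n)-g(\mu_x-n,\sigma_x^2)\bigr|\le Cx^{-(1+\delta)/2}.
$$

*Proof.* Let $\varphi_w(t)=Ee^{it(\tau_w-m_w)}$ and $\psi_w(t)=e^{-s_w^2t^2/2}$. Considering the difference of two independent copies of $\tau_w$ gives

$$
s_w^2=\sum_{j<k}(k-j)^2p_w(j)p_w(k),\qquad 1-|\varphi_w(t)|^2=4\sum_{j<k}\sin^2\!\Bigl(\frac{(k-j)t}2\Bigr)p_w(j)p_w(k). \tag{4}
$$

Keep only the term $(j,k)=(1,2)$. This gives $s_w^2\ge\rho_w$ and, for $|t|\le\pi$, also $|\varphi_w(t)|^2\le1-4\rho_wt^2/\pi^2$. Hence

$$
|\varphi_w(t)|,\ \psi_w(t)\le e^{-\rho_wt^2/5}\qquad(|t|\le\pi).
$$

The laws with characteristic functions $\varphi_w$ and $\psi_w$ have the same first two moments. Their absolute moments of order $2+\delta$ are at most $CE\tau_w^{2+\delta}$, by Jensen's inequality. Since $|e^{iy}-1-iy+y^2/2|\le|y|^{2+\delta}$ for real $y$,

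$$
|\varphi_w(t)-\psi_w(t)|\le C|t|^{2+\delta}E\tau_w^{2+\delta}.
$$

In $\prod_{w<x}\varphi_w$, replace the factors by the $\psi_w$ one at a time. For $|t|\le\pi$, the product of the other $x-1$ factors always has modulus at most $Ce^{-cxt^2}$, by (H2) and $\rho_w\le1$. So (H1) gives

$$
\Bigl|\mathbf 1_{\{|t|\le\pi\}}\prod_{w<x}\varphi_w(t)-e^{-\sigma_x^2t^2/2}\Bigr|\le Cx|t|^{2+\delta}e^{-cxt^2}.
$$

This also holds for $|t|>\pi$, because $\sigma_x^2\ge\sum_{w<x}\rho_w\ge cx$.

Integrated over $\mathbb R$ against $e^{it(\mu_x-n)}/(2\pi)$, the two terms on the left give $P(T_x=n)$ and $g(\mu_x-n,\sigma_x^2)$. The integral of the right side is $Cx^{-(1+\delta)/2}$. ∎

### 2.2 From time to space

We use one estimate for the Gaussian density:

$$
g(z,v)+\sqrt v\,|\partial_zg(z,v)|+v\,|\partial_vg(z,v)|\le\frac{C}{\sqrt v+|z|}. \tag{5}
$$

It holds because, with $y=z/\sqrt v$, the left side equals $(2\pi v)^{-1/2}\bigl(1+|y|+\tfrac12|y^2-1|\bigr)e^{-y^2/2}$.

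**Lemma 4.** *As $r=x+n\to\infty$,*

$$
P(T_x=n)=\mu^{-1}h_n(x)+o(r^{-1/2-\eta}).
$$

*Proof.* Let $N=M_n$, so that $\mu_{N-1}<n\le\mu_N$. We have $\mu_x\asymp x$ and $\sigma_x^2\asymp x$, and hence $N\asymp n$. Put

$$
(z,v)=(\mu_x-n,\ \sigma_x^2),\qquad (z',v')=\bigl(\mu(x-N),\ \sigma^2n/\mu\bigr).
$$

Then $\mu^{-1}h_n(x)=g(z',v')$. Take $r$ large.

*Case 1: $x\le N/2$ or $x\ge2N$.* Here $|x-N|\ge cr$. Since every $m_w\ge1$, we have $|z|\ge|x-N|-1\ge cr$. Chebyshev's inequality and (5) give

$$
P(T_x=n)\le\sigma_x^2/z^2\le C/r,\qquad g(z',v')\le C/|z'|\le C/r.
$$

This suffices because $\eta<1/2$.

*Case 2: $N/2<x<2N$.* Now $x,N,v,v'\asymp r$. By Lemma 3 and $\delta>2\eta$, it suffices to compare $g(z,v)$ with $g(z',v')$. Put

$$
W=\sqrt r+|x-N|,\qquad \Delta_w=\mu_w-\mu w.
$$

The inequalities $\mu_{N-1}<n\le\mu_N$ say that

$$
\Delta_x-\Delta_N\le z-z'<\Delta_x-\Delta_{N-1}+\mu.
$$

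Cut the interval between $x$ and $N$ (or $N-1$) into $O(W/\sqrt r)$ intervals of the form $[w,w+j]$ with $j\le\sqrt w$. By (H4), $\Delta$ changes by $o(r^{1/2-\eta})$ across each. Therefore

$$
z-z'=W\cdot o(r^{-\eta}). \tag{6}
$$

In particular $z=O(W)$. By (H3),

$$
v-v'=\Bigl(\sigma_x^2-\frac{\sigma^2}{\mu}\mu_x\Bigr)+\frac{\sigma^2}{\mu}z=o(r^{1-\eta})+O(W)=W\cdot o(r^{1/2-\eta}). \tag{7}
$$

Every point $(\tilde z,\tilde v)$ of the segment from $(z,v)$ to $(z',v')$ has $\tilde v\asymp r$. By (6), it also satisfies

$$
\sqrt{\tilde v}+|\tilde z|\ge c\sqrt r+|z'|-|z-z'|\ge cW.
$$

The mean value theorem and (5)–(7) now give

$$
|g(z,v)-g(z',v')|\le C\,\frac{|z-z'|}{W\sqrt r}+C\,\frac{|v-v'|}{Wr}=o(r^{-1/2-\eta}).\qquad∎
$$

### 2.3 Summing over the arrival time

Define

$$
d(k)=\sup\bigl\{|P(T_x=n)-\mu^{-1}h_n(x)|:\ x\ge0,\ n\ge1,\ x+n\ge k\bigr\}.
$$

This sequence is finite and nonincreasing, and $d(k)=o(k^{-1/2-\eta})$ by Lemma 4.

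Recall Chebyshev's sum inequality: if $a_1\ge\dots\ge a_n$ and $b_1\le\dots\le b_n$, then $\sum a_\ell b_\ell\le\frac1n\sum a_\ell\sum b_\ell$. It follows by expanding $\sum_{k,\ell}(a_k-a_\ell)(b_k-b_\ell)\le0$.

The weights $\omega^x_{n-\ell}$ increase with $\ell$ and have sum at most $m_x$. Therefore

$$
\sum_{\ell=1}^n\bigl|P(T_x=\ell)-\mu^{-1}h_\ell(x)\bigr|\,\omega^x_{n-\ell}
\le\sum_{\ell=1}^nd(x+\ell)\,\omega^x_{n-\ell}
\le\frac{m_x}n\sum_{\ell=1}^nd(x+\ell)
\le\frac{m_x}r\sum_{k=1}^rd(k).
$$

The last step again uses that $d$ is nonincreasing. Since $1/2+\eta<1$, the right side is $m_x\cdot o(r^{-1/2-\eta})$.

The remaining term $\ell=0$ of (1) vanishes unless $x=0$. In that case it equals $\omega^0_n\le m_0/n=m_0/r$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Fix $\delta$ with $2\eta<\delta<\min\{1,\beta_*-2\}$. Conditions (H3) and (H4) are immediate from (B1) and (B3).

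**Condition (H1).** Since $2+\delta<\beta_*$,

$$
m_x\le E\tau_x^{2+\delta}=\sum_{k\ge0}\bigl((k+1)^{2+\delta}-k^{2+\delta}\bigr)\omega^x_k\le CA_x.
$$

Also $\omega^x_k=\sum_{j>k}p_x(j)\le A'_x\int_k^\infty t^{-\beta(x)-1}dt\le A'_xk^{-\beta(x)}$ for $k\ge1$. Thus $1\le A_x\le B_x$, and (B2) gives (H1). It also gives $m_x\le C(1+x)^\eta$.

**Condition (H2).** We claim that for every site $w$ and every $R\ge1$,

$$
s_w^2\le R^{13}\rho_w+R^{-1}K_w+R^{-\delta}E\tau_w^{2+\delta}. \tag{8}
$$

In the sum (4) for $s_w^2$, the terms with $k>R$ contribute at most $\sum_{k>R}k^2p_w(k)\le R^{-\delta}E\tau_w^{2+\delta}$. For the terms with $k\le R$ there are two possibilities.

- If $K_w\ge R^3$, their sum is at most $R^2\le K_w/R$.
- If $K_w<R^3$, then $p_w(k)\le R^3p_w(2)$ for all $k\ge2$, and $p_w(j)\le R^6p_w(1)$ for all $j\ge1$. There are at most $R^2$ terms, each at most $R^2\cdot R^9\rho_w$.

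This proves (8). Average it over $w<x$ and use (B1), (B4) and (H1):

$$
\sigma^2\le R^{13}\liminf_{x\to\infty}\frac1x\sum_{w<x}\rho_w+C(R^{-1}+R^{-\delta}),
$$

where $C$ does not depend on $R$. Taking $R$ large shows that the lower limit is positive. Since $\rho_0>0$, (H2) follows.

Theorem 2 now applies. As $m_x\le C(1+x)^\eta\le Cr^\eta$, its error term is $o((x+n)^{-1/2})$. This is $o(n^{-1/2})$ uniformly in $x$, which proves Theorem 1. ∎

## 4. Two supplements

### 4.1 A single Gaussian suffices

**Corollary 5.** *Assume the hypotheses of Theorem 2, together with $m_x=O(x^\eta)$ and $E\tau_x^2=o(\sqrt x)$. Then (3) holds. In particular, (3) holds under the hypotheses of Theorem 1.*

*Proof.* We use the two cases of Lemma 4, with $r$ large.

In Case 1 we saw that $h_n(x)\le C/r$, so $m_xh_n(x)=o(r^{-1/2})$. If $x\ge2N$, then $\mu_x-n\ge cr$. If $x\le N/2$, then $n-\mu_{x+1}\ge N-x-2\ge cr$. Since $X_n=x$ means $T_x\le n<T_{x+1}$, Chebyshev's inequality gives $P(X_n=x)\le C/r$ in either event.

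In Case 2, Lemma 3 and (5) give, for all $j\ge0$,

$$
|P(T_x=n-j)-P(T_x=n)|\le Cr^{-(1+\delta)/2}+Cj/r.
$$

Multiply by $\omega_j^x$ and sum over $j\ge0$. Using (1) and $\sum_jj\omega^x_j\le E\tau_x^2$, we get

$$
|P(X_n=x)-m_xP(T_x=n)|\le Cm_xr^{-(1+\delta)/2}+CE\tau_x^2/r=o(r^{-1/2}).
$$

Lemma 4 now yields (3). Finally, under the hypotheses of Theorem 1 we have $E\tau_x^2\le CA_x=O(x^\eta)=o(\sqrt x)$. ∎

### 4.2 Random environments

Now let $(\omega^x)_{x\ge0}$ be a stationary random sequence with law $\mathbb P$ and expectation $\mathbb E$. Its mixing coefficient $\alpha(k)$ is the supremum of $|\mathbb P(F\cap G)-\mathbb P(F)\mathbb P(G)|$ over all $\ell$, all events $F$ determined by the sites $x\le\ell$, and all events $G$ determined by the sites $x\ge\ell+k$. The symbols $P$ and $E$ still refer to the walk in a fixed environment.

**Theorem 6.** *Let $\beta>2$ and $q>0$. Suppose that $\mathbb E\bigl[(\sup_{k\ge1}k^\beta\omega^0_k)^q\bigr]<\infty$ and $\alpha(k)=O(k^{-\nu})$, where*

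$$
Q:=\beta q>\max\Bigl\{6,\frac2{\beta-2}\Bigr\},\qquad \nu>\frac{Q}{Q-6}.
$$

*Then (2) and (3) hold for almost every environment, with $\mu=\mathbb Em_0$ and $\sigma^2=\mathbb Es_0^2$.*

This contains [Le, Theorem 2.9]. The moment assumption there implies ours, with $\beta$ the essential infimum of the tail exponents. That theorem requires $q>\max\{8,2/(\beta-2)\}$ and $\nu>2q/(q-8)$, which give $Q>16$ and $\nu>2>Q/(Q-6)$. It also requires a moment condition on $K_0$, which we do not need.

We use one standard inequality, and only in this subsection. Let $(\xi_w)$ be stationary and centred, with $\mathbb E|\xi_0|^a<\infty$ and mixing coefficients $O(k^{-\nu})$. Put $S_j=\sum_{w<j}\xi_w$. Then

$$
\mathbb E\max_{j\le k}|S_j|^b\le Ck^{b/2}\qquad\text{whenever}\quad\frac1{2\nu}+\frac1a<\frac1b<\frac12. \tag{9}
$$

Yokoyama [Yo] proves $\mathbb E|S_k|^b\le Ck^{b/2}$ when $2<b<a$ and $\sum_kk^{b/2-1}\alpha(k)^{1-b/a}<\infty$, as is the case here. Serfling [Se] shows that for $b>2$ this bound passes to the maximum.

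*Proof of Theorem 6.* Take $\eta=1/Q$ and $2\eta<\delta<\min\{1,\beta-2\}$. Put $\Lambda_x=1\vee\sup_{k\ge1}k(\omega^x_k)^{1/\beta}$, so that $\mathbb E\Lambda_0^Q<\infty$. For all $t>0$ we have $P(\tau_x>t)\le(2\Lambda_x/t)^\beta$. Hence $E\tau_x^\gamma\le C_\gamma\Lambda_x^\gamma$ for $0<\gamma<\beta$, and so

$$
m_0\in L^Q(\mathbb P),\qquad s_0^2\in L^{Q/2}(\mathbb P),\qquad E\tau_0^{2+\delta}\in L^1(\mathbb P).
$$

The Borel–Cantelli lemma gives $\Lambda_x=O(x^\eta)$ almost surely. Thus $m_x=O(x^\eta)$ and $E\tau_x^2=O(x^{2\eta})=o(\sqrt x)$.

Mixing implies ergodicity, and $s_0^2\ge\rho_0>0$. So $\sigma^2>0$, and Birkhoff's theorem gives (H1) and (H2) almost surely.

The assumption on $\nu$ reads $\frac1{2\nu}+\frac3Q<\frac12$. Hence (9) applies, for some $b>2$, to both $\xi_w=m_w-\mu$ and $\xi_w=s_w^2-\sigma^2$. In both cases

$$
\sum_k\mathbb E\Bigl(2^{-k(1-\eta)}\max_{j\le2^k}|S_j|\Bigr)^b<\infty,
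$$

which gives (H3) almost surely.

For (H4), take $\xi_w=m_w-\mu$ and choose $b$ with $\frac1{2\nu}+\frac1Q<\frac1b<\frac12-2\eta$. Let $V_k=\max_{0\le j\le3k}|S_{k^2+j}-S_{k^2}|$. By stationarity and (9),

$$
\sum_{k\ge1}\mathbb E\bigl(V_k/k^{1-2\eta}\bigr)^b\le C\sum_{k\ge1}k^{-b(1/2-2\eta)}<\infty.
$$

So $V_k=o(k^{1-2\eta})$ almost surely. The maximum in (H4) is at most $2V_{\lfloor\sqrt x\rfloor}=o(x^{1/2-\eta})$. Theorem 2 and Corollary 5 complete the proof. ∎

## References

[DG] D. Dolgopyat and I. Goldsheid, *Local limit theorems for random walks in a 1D random environment*, Arch. Math. 101 (2013), 191–200.

[Du] R. Durrett, *Probability: Theory and Examples*, 4th ed., Cambridge University Press, 2010.

[KLN] P. Kammoo, K. Laipaporn and K. Neammanee, *Local limit theorems without assuming finite third moment*, J. Inequal. Appl. (2023).

[Le] J. Leppänen, *A local limit theorem for a random walk in an intermittent dynamical environment*, arXiv:2509.15158 (2025).

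[LS] L. Leskelä and M. Stenlund, *A local limit theorem for a transient chaotic walk in a frozen environment*, Stochastic Process. Appl. 121 (2011), no. 12; arXiv:1108.3925.

[Pe] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.

[Se] R. J. Serfling, *Moment inequalities for the maximum cumulative sum*, Ann. Math. Statist. 41 (1970), 1227–1234.

[Yo] R. Yokoyama, *Moment bounds for stationary mixing sequences*, Z. Wahrsch. Verw. Gebiete 52 (1980), 45–57.
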